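\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title{The Sharp Mean Value Theorem and\\
the Shape of the Mean Value Sets for\\
Divergence Form Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The mean value theorem of Caffarelli and of Blank and Hao attaches to a symmetric divergence form elliptic operator a
family of averaging sets which are comparable to balls. We determine which sets occur: a bounded open set is a mean
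value set for some uniformly elliptic operator if and only if it is a John domain, and the coefficient can then be taken
to be scalar. We also remove the assumption of symmetry, and we find the optimal dependence of the constants on the
ellipticity ratio $K$. A mean value set of unit volume has outer radius at most $CK^{(n-1)/(2n)}$. Its inner radius is at
least $\exp(-CK^{1/2})$ when $n\ge3$, and at least $\exp(-CK^{1/4})$ when $n=2$. All three bounds are sharp up to the
dimensional constant $C$.
\end{abstract}

\section{Introduction}

The mean value theorem for the Laplacian owes much of its usefulness to the fact that it is an unweighted average over a
set whose shape is known. For an operator $L=\dv(A\nabla\,\cdot\,)$ with bounded measurable coefficients, Littman,
Stampacchia, and Weinberger \cite{LSW} found a weighted formula. Caffarelli \cite{C} saw that an obstacle problem should
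produce an unweighted one, and Blank and Hao \cite[Theorem 6.3]{BH} proved this. For symmetric $A$ they obtained an
increasing family of sets $D_R(x_0)$ such that
\begin{equation}\label{eq:mv}
 u(x_0)\le\frac1{|D_R(x_0)|}\int_{D_R(x_0)}u\le\frac1{|D_S(x_0)|}\int_{D_S(x_0)}u
\end{equation}
whenever $Lu\ge0$ and $R<S$, and such that
\begin{equation}\label{eq:balls}
 B_{cR}(x_0)\subset D_R(x_0)\subset B_{CR}(x_0),
\end{equation}
where $c$ and $C$ depend in an unspecified way on the dimension and the ellipticity.

Aryal and Blank \cite{AyB} showed that these sets are connected and have positive density at their boundary points, and
they pointed out how little else was known about their geometry and topology. Armstrong \cite{Ar} showed that they need
not be convex. The most complete form of the theorem that we know is due to Armstrong and Blank \cite{AB}. It covers
symmetric coefficients in every dimension $n\ge2$, and the subsolution need only be defined on the averaging set. They
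also proved that an open set with this property is determined up to a null set by its center and volume, and that it can
have a hole. These works leave two questions: which sets occur, and what are the best constants in \eqref{eq:balls}?

We answer both. Let $K$ be the ellipticity ratio of $A$, which we do not assume to be symmetric, and put
\[
 \gamma:=\tfrac14\quad\text{if }n=2,\qquad\gamma:=\tfrac12\quad\text{if }n\ge3 .
\]
In Theorem \ref{MVT} we prove \eqref{eq:mv} with sets of volume $R^n$ which satisfy
\begin{equation}\label{eq:sharp}
 B\big(x_0,\,e^{-CK^\gamma}R\big)\subset D_R(x_0)\subset B\big(x_0,\,CK^{\frac{n-1}{2n}}R\big),\qquad C=C(n),
\end{equation}
and which are John domains with constant $e^{CK^\gamma}$. In Theorems \ref{SharpOut} and \ref{SharpIn} and Corollary
\ref{SharpJohn} we show that none of these three bounds can be improved, even for symmetric coefficients, apart from the
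value of $C$. (We do not determine that value.) In Theorem \ref{Char} we show that the John condition is all that can be
said about the shape of a mean value set: \emph{every} John domain, with any of its points as center, is a set
$D_R(x_0)$ for a uniformly elliptic operator $\dv(a\nabla\,\cdot\,)$ with a scalar coefficient. In particular a mean
value set can have infinite perimeter, and its boundary can have any dimension in $[n-1,n)$.

The main difficulty in the last theorem is that the problem is overdetermined. Given $D$, we need a coefficient for which
the solution of $Lw=|D|^{-1}-\delta_{x_0}$ with zero boundary values is positive and has no flux through $\partial D$,
although $\partial D$ may be a fractal. We solve instead a degenerate linear Neumann problem, whose weight is a high
power of the distance to $\partial D$. Its solution blows up at a precise rate, and a negative power of it solves a
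uniformly elliptic equation and vanishes quadratically. Scalar coefficients adapted to particular planar fractals were
constructed by other means, and for the study of elliptic measure, by David and Mayboroda \cite{DM} and by Perstneva
\cite{P}.

Several ideas in the quantitative part are borrowed. For the outer radius we combine the energy method for compact
supports (see \cite{DV}) with Sobolev inequalities on spheres, which Bella and Sch\"affner \cite{BS} used to gain a
dimension in local boundedness estimates. For $n\ge3$ the inner radius comes from the Harnack inequality of Bombieri and
Giusti \cite{BG}, and the example which shows that it is sharp is related to the one with which Guerra \cite{Gu} showed
that the De Giorgi--Nash exponent can be exponentially small. The constant $e^{C\sqrt K}$ in the Harnack inequality is
optimal in the plane as well, but there it does not give the right inner radius. We do better by using the equation on a
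much larger ball.

The paper is arranged as follows. In section two we solve the obstacle problem for the adjoint operator, leaving the
right-hand side undetermined on the contact set. In section three we bound the noncontact set. In section four we prove
growth and nondegeneracy estimates, deduce the John condition, and identify the right-hand side. Section five contains
the mean value theorem, section six the examples, and section seven the converse.

Throughout, $n\ge2$ and $A$ is a real measurable matrix on $\R^n$ with
\begin{equation}\label{eq:ell}
 A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad|A\xi|^2\le\Lambda\,A\xi\cdot\xi\qquad(\xi\in\R^n),\qquad K:=\Lambda/\lambda .
\end{equation}
For symmetric $A$ this means $\lambda I\le A\le\Lambda I$, and every bounded uniformly elliptic matrix satisfies it for
some $\Lambda$. Coefficients given on a subdomain may be extended by $\lambda I$. The second condition says that
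$A^{-1}\eta\cdot\eta\ge|\eta|^2/\Lambda$, so $A^T$ satisfies \eqref{eq:ell} too. We write
$L^*:=\dv(A^T\nabla\,\cdot\,)$. Subsolutions are weak subsolutions in $W^{1,2}_{\rm loc}$, and their pointwise values are
$u(x):=\lim_{r\to0}\operatorname{ess\,sup}_{B_r(x)}u$. A \emph{mean value set} for $L$ at $x_0$ is a bounded open set
$D\ni x_0$ such that $u(x_0)\le|D|^{-1}\int_Du$ for every integrable subsolution $u$ on $D$. (These are the strong mean
value sets of \cite{AB}.)

For a bounded open set $D$ let $d(y):=\dist(y,\R^n\setminus D)$. We call $D$ a \emph{$J$-John domain with center $x_0$},
where $J\ge1$, if each $x\in D$ can be joined to $x_0$ by a path $\omega$ in $D$ such that
\[
 \diam\omega[x,y]\le J\,d(y)\qquad\text{for every }y\text{ on }\omega .
\]
This is equivalent to the definition with arc length in place of diameter \cite{MS}, and a John domain is a John domain
with respect to any of its points. In the proofs we take $x_0=0$, and we divide $A$ by $\lambda$ so that $\lambda=1$ and
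$\Lambda=K$. Unless we say otherwise, $c$ and $C$ are positive constants which depend only on $n$.

\section{The Adjoint Obstacle Problem with a Gap}

We need three standard estimates with their dependence on $K$. They hold for $L$ and for $L^*$.
\begin{enumerate}
\item[(A)] If $\Omega\subset B_r$ is open, $\tau\in W^{1,2}_0(\Omega)$, and $|L\tau|\le1$, then $|\tau|\le Cr^2$.
\item[(B)] There is a $\nu=\nu(n)$ such that a nonnegative subsolution in $B_r$ satisfies
 $\sup_{B_{r/2}}u\le CK^\nu r^{-n/2}\|u\|_{L^2(B_r)}$.
\item[(C)] A nonnegative solution in $B_r$ satisfies $\sup_{B_{r/2}}u\le e^{C\sqrt K}\inf_{B_{r/2}}u$.
\end{enumerate}
The truncation argument for (A) uses only the lower ellipticity bound \cite{St}, and (B) is Moser's iteration
\cite[Chapter 8]{GT}. Estimate (C) is proved for symmetric coefficients in \cite{BG}. It extends to \eqref{eq:ell} by
applying the following variant of \cite[Lemma 2.1]{Gu} to $p=\nabla u$ and $q=A\nabla u$.

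\begin{lemma}[Symmetrization]\label{Sym}
Let $K\ge1$, and let $p,q$ be measurable vector fields with $|p|^2\le p\cdot q$ and $|q|^2\le K\,p\cdot q$. Then there is
a measurable symmetric matrix $\tilde A$ with $\frac12I\le\tilde A\le2KI$ and $\tilde Ap=q$.
\end{lemma}
\begin{proof}
Where $p=0$ we have $q=0$, and we take $\tilde A=I$. Elsewhere take
\[
 \tilde A:=\frac{q\otimes q}{p\cdot q}+K\Big(I-\frac{p\otimes p}{|p|^2}\Big).
\]
Then $\tilde Ap=q$ and $0\le\tilde A\le2KI$. On a plane containing $p$ and $q$ the determinant is
$K\,p\cdot q/|p|^2\ge K$, so both eigenvalues there are at least $1/2$. On the orthogonal complement $\tilde A=KI$.
\end{proof}

Let $B$ be a ball centered at $0$, let $G_B(\cdot,y)$ be the Dirichlet Green's function of $L^*$ in $B$ with pole $y$,
and let $G:=G_B(\cdot,0)$. We use the following standard facts (see \cite{St,GW}, and \cite{DK} for $n=2$). The function
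$G$ is nonnegative, it is continuous and of class $W^{1,2}$ away from $0$, it vanishes on $\partial B$, it tends to
infinity at $0$, and $L^*G=-\delta_0$. The function $G_B(x,\cdot)$ is the Green's function of $L$ with pole $x$. For
bounded $f$, the integral $\int G_B(\cdot,y)f(y)\,dy$ is the continuous solution in $W^{1,2}_0(B)$ of $L^*z=-f$. The
Green's functions of two balls differ near the pole by a $W^{1,2}$ solution.

As in \cite{BH}, we first allow a gap in the equation, and as in \cite{BBL} we work with the Green's function of a
bounded domain. Given $R>0$, we call $(w,h)$ an \emph{admissible pair} in $B$ if
\begin{equation}\label{eq:adm}
 \begin{gathered}
 w=G-z\ge0,\qquad z\in W^{1,2}_0(B),\qquad L^*z=-R^{-n}h,\\
 0\le h\le1,\qquad h=1\ \text{a.e.\ in }\{w>0\}.
 \end{gathered}
\end{equation}
Then $w$ is continuous with values in $[0,\infty]$, $w(0)=\infty$, and
\begin{equation}\label{eq:weak}
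 \int A^T\nabla w\cdot\nabla\phi+R^{-n}\int h\phi=\phi(0)
\end{equation}
for every $\phi\in W^{1,2}_0(B)$ which is constant near $0$.

\begin{theorem}[Existence and Comparison]\label{Exist}
For each $B$ and $R$ there is exactly one admissible pair $(w_R,h_R)$. If $R\le S$, then $w_R\le w_S$.
\end{theorem}
\begin{proof}
Let $\beta_\epsilon(t):=\min\{1,t_+/\epsilon\}$. By Schauder's fixed point theorem there is a
$z_\epsilon\in W^{1,2}_0(B)$ with $L^*z_\epsilon=-R^{-n}\beta_\epsilon(G-z_\epsilon)$. These functions are bounded in
$W^{1,2}_0(B)$ and in a H\"older space on $\overline B$. The function $(z_\epsilon-G)_+$ vanishes near $0$, and testing
the equations for $z_\epsilon$ and $G$ with it shows that $z_\epsilon\le G$. Along a subsequence, $z_\epsilon\to z$
uniformly and weakly in $W^{1,2}_0$, and $\beta_\epsilon(G-z_\epsilon)\to h$ weak-$*$ in $L^\infty$. The limit satisfies
\eqref{eq:adm}.

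Given admissible pairs for $R\le S$, let $\psi:=(w_R-w_S)_+\in W^{1,2}_0(B)$. Since $h_R=1$ where $\psi>0$,
\[
 \int|\nabla\psi|^2\le\int(S^{-n}h_S-R^{-n}h_R)\psi\le0 .
\]
Thus $w_R\le w_S$. The case $R=S$ gives uniqueness.
\end{proof}

The rescaling $R^{n-2}w(Rx)$ reduces matters to $R=1$ without changing $K$. In the next lemma and the next two sections
we take $R=1$ and write $D:=\{w>0\}$.

\begin{lemma}\label{Level}
We have $|D|\le1$, and $\int g(w)|\nabla w|^2\le\int_0^\infty g(t)\,dt$ for every continuous $g\ge0$ on $[0,\infty)$.
\end{lemma}
\begin{proof}
In \eqref{eq:weak} take $\phi=\min\{w/t,1\}$ and let $t\to0$. Then take $\phi=\int_0^{\min\{w,t\}}g$ and let
$t\to\infty$.
\end{proof}

\section{The Outer Radius of the Noncontact Set}

If $f\in W^{1,2}(\partial B_r)$ vanishes outside a set of surface measure $\sigma\le\frac12|\partial B_r|$, then the
inequalities of Nash and Sobolev on the sphere take the scale invariant forms
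\begin{equation}\label{eq:sphere}
 \|f\|_2\le C\|\nabla f\|_2^{\frac{n-1}{n+1}}\|f\|_1^{\frac2{n+1}},\qquad
 \|f\|_p\le C_p\,\sigma^{\frac1p-\frac12+\frac1{n-1}}\|\nabla f\|_2 .
\end{equation}
The second holds for $2\le p<\infty$ as long as the exponent of $\sigma$ is positive.

\begin{theorem}[Outer Radius]\label{Outer}
For every $B$, the set $D$ is contained in the ball of radius $CK^{\frac{n-1}{2n}}$ centered at $0$.
\end{theorem}
\begin{proof}
Set
\[
 \alpha:=\frac{n-1}{2n},\qquad\kappa:=K^{-\frac1{2n}},\qquad\ell:=K^\alpha=\kappa^{1-n}=\sqrt K\,\kappa\ge1 .
\]
Extend $w$ by zero, and define
\[
 \cE(r):=\int_{|x|>r}(A\nabla w\cdot\nabla w+w),\qquad m(r):=\int_{\partial B_r}w,\qquad
 \sigma(r):=|D\cap\partial B_r| .
\]
Lemma \ref{Level} gives $\int\sigma\,dr\le1$. Testing \eqref{eq:weak} with $w$ times radial cutoffs and using
\eqref{eq:ell}, we get $\cE(r)\le\sqrt K\,\|w\|_{L^2(\partial B_r)}|\cE'(r)|^{1/2}$ for almost every $r$. Fix
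$r_0=C\ell$ with $|\partial B_{r_0}|\ge8$. By Nash's inequality,
\begin{equation}\label{eq:ode}
 \cE\le C\sqrt K\,m^{\frac2{n+1}}|\cE'|^{\frac n{n+1}}\qquad\text{for a.e.\ }r\ge r_0\text{ with }\sigma(r)\le4 .
\end{equation}
We use this inequality twice: first to make $\cE$ small, and then to make it vanish.

Let $\Phi:=(w+\kappa^2)^\alpha-\kappa^{2\alpha}$. Since $\alpha<1/2$, Lemma \ref{Level} gives
$\int|\nabla\Phi|^2\le C\kappa^{4\alpha-2}$. By Chebyshev's inequality there is a set $I\subset[r_0,r_0+\ell]$ of measure
at least $\ell/2$ on which
\[
 \sigma(r)\le4\kappa^{n-1},\qquad\|\nabla\Phi\|_{L^2(\partial B_r)}\le C\kappa^{2\alpha-1+n\alpha}.
\]
We apply Sobolev's inequality with $p=1/\alpha$, for which the exponent of $\sigma$ is $(1-\alpha)/(n-1)$. This gives
$\|\Phi\|_{L^{1/\alpha}(\partial B_r)}\le C\kappa^{(n+1)\alpha}$ for $r\in I$. Since $w\le C(\kappa^2+\Phi^{1/\alpha})$,
it follows that $m\le C\kappa^{n+1}$ on $I$. There \eqref{eq:ode} reads $\cE\le C\ell\kappa|\cE'|^{n/(n+1)}$, so that
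$(\cE^{-1/n})'\ge c(\ell\kappa)^{-(n+1)/n}$ as long as $\cE>0$. Integrating over $I$, we obtain
\begin{equation}\label{eq:small}
 \cE(r_0+\ell)\le C\ell^{-n}(\ell\kappa)^{n+1}=C\kappa^2 .
\end{equation}

Next we use $m\le|\cE'|$ in \eqref{eq:ode}. Outside a set of radii of measure at most $1/4$, and as long as $\cE>0$, we
get
\[
 -\big(\cE^{\frac1{n+2}}\big)'\ge cK^{-\frac{n+1}{2(n+2)}} .
\]
By \eqref{eq:small}, $\cE$ reaches zero within a further distance
$\frac14+C(\kappa^2K^{(n+1)/2})^{1/(n+2)}=\frac14+C\ell$.
\end{proof}

When $B$ is large, $w$ therefore vanishes near $\partial B$, and so does $h=L^*w$. The extension of $(w,h)$ by zero is
then admissible in every larger ball. By uniqueness the pair does not depend on the large ball $B$, and from now on we
regard it as defined on $\R^n$. For general $R$ we set $D_R:=\{w_R>0\}$.

\section{Growth, Nondegeneracy, and the John Condition}

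Let $\Theta:=4$ if $n\ge3$ and $\Theta:=e^{5K^{1/4}}$ if $n=2$.

\begin{lemma}[Harnack Inequality with a Loss of Scale]\label{Harn}
There is an $H\le e^{CK^\gamma}$ with the following property. Let $u\ge0$ in $B_{\Theta r}$.
\begin{enumerate}
\item If $L^*u=0$ in $B_{\Theta r}$, then $\sup_{B_r}u\le H\inf_{B_r}u$.
\item If $u$ is a solution away from $0$, tends to infinity at $0$, and has $L^*u=-\delta_0$, then
 $\inf_{B_r}u\ge H^{-1}r^{2-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $u>0$. In both cases $u$ obeys the minimum principle. We claim that for some $s\in[r,\Theta r/2]$
\begin{equation}\label{eq:ann}
 u\le e^{CK^\gamma}\inf_{B_r}u\qquad\text{in }\{s\le|x|\le2s\}.
\end{equation}
If $n\ge3$, this holds with $s=r$ by (C), applied along a chain of at most $C$ balls.

If $n=2$, let $T:=K^{1/4}$. Let $\eta$ be the continuous piecewise linear function of $\log|x|$ which equals $1$ for
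$e^Tr\le|x|\le e^{4T}r$ and vanishes unless $r<|x|<e^{5T}r$. Testing with $\eta^2/u$ gives
\[
 \int\eta^2|\nabla\log u|^2\le4K\int|\nabla\eta|^2=\frac{16\pi K}T .
\]
The Cauchy--Schwarz inequality on circles now yields
\[
 \int_{e^Tr}^{e^{4T}r}\Big(\osc_{\partial B_s}\log u\Big)^2\frac{ds}s\le\frac{CK}T .
\]
Hence there are $s\in(e^Tr,e^{2T}r)$ and $s'\in(e^{3T}r,e^{4T}r)$ such that the oscillation of $\log u$ on each of
$\partial B_s$ and $\partial B_{s'}$ is at most $C\sqrt K/T=CK^{1/4}$. The minimum of $u$ on each circle is at most
$\inf_{B_r}u$. Since $s'\ge2s$, the maximum principle between the circles gives \eqref{eq:ann}.

The first statement follows from \eqref{eq:ann} and the maximum principle. For the second, take a cutoff $\zeta$ which
equals $1$ on $B_{5s/4}$ and is supported in $B_{7s/4}$. By Caccioppoli's inequality,
\[
 1=\int A^T\nabla u\cdot\nabla\zeta\le CK^{3/2}s^{n-2}\sup_{s\le|x|\le2s}u ,
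\]
and $s^{n-2}=r^{n-2}$ in every dimension.
\end{proof}

\begin{theorem}[Quadratic Growth and Inner Radius]\label{Growth}
For every $y\in D$,
\begin{equation}\label{eq:growth}
 \min\{w(y),1\}\le e^{CK^\gamma}d(y)^2 .
\end{equation}
In particular $d(0)\ge e^{-CK^\gamma}$.
\end{theorem}
\begin{proof}
Let $r:=2d(y)$, and let $\tau\in W^{1,2}_0(B_{\Theta r}(y))$ solve $L^*\tau=-h$. By (A) we have
$0\le\tau\le C\Theta^2r^2$. Since $w$ has a zero in $B_r(y)$, the function $u:=w+\tau\ge0$ satisfies
$\inf_{B_r(y)}u\le C\Theta^2r^2$.

If $y=0$, the second part of Lemma \ref{Harn} gives $r^n\ge c/(H\Theta^2)$, which is the bound for $d(0)$. If
$|y|\ge\Theta r$, the first part gives $w(y)\le u(y)\le CH\Theta^2r^2$. In the remaining case
$d(0)\le d(y)+|y|\le(1+2\Theta)d(y)$, so $d(y)\ge e^{-CK^\gamma}$.
\end{proof}

Nondegeneracy was proved in \cite[Theorem 3.9]{BH}. We need a constant which is polynomial in $K$, and so we argue
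differently.

\begin{lemma}[Nondegeneracy]\label{Nondeg}
There is a $P=CK^{2\nu+1}$ such that if $u\in W^{1,2}(B_r)$ is continuous and nonnegative,
$L^*u\ge\chi_{\{u>0\}}$, and $u(0)>0$, then $\sup_{B_r}u\ge r^2/P$.
\end{lemma}
\begin{proof}
Let $M(s):=s^{-2}\sup_{B_s}u$. Testing with $\eta^2u$ gives $\int\eta^2u\le K\int u^2|\nabla\eta|^2$. Hence
$\int_{B_{s/2}}u^2\le CKs^{n+4}M(s)^3$, and (B) gives
\[
 M(s/4)\le C_1K^{\nu+1/2}M(s)^{3/2}.
\]
If $M(r)\le(C_1K^{\nu+1/2})^{-2}$, then $M(4^{-j}r)\le M(r)$ for all $j$, and so $u(0)=0$.
\end{proof}

We now climb toward the pole, in the manner of the polygonal curves of \cite[Section 3]{BH}.

\begin{theorem}[The John Condition]\label{John}
$D$ is a $J$-John domain with center $0$, where $J\le e^{CK^\gamma}$.
\end{theorem}
\begin{proof}
Let $x\in D\setminus\{0\}$, $t:=w(x)$, and $r:=2\sqrt{Pt}$. Let $V$ be the component of $\{w>t/2\}\cap B_r(x)$ which
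contains $x$. We claim that $w$ takes the value $2t$ in $V$. If not, then $w<2t$ in $V$, so $0\notin\overline V$, and
$u:=(w-t/2)\chi_V$ is a continuous function in $W^{1,2}(B_r(x))$. Testing \eqref{eq:weak} with
$\phi\min\{u/\epsilon,1\}$, for $0\le\phi\in C_c^\infty(B_r(x))$, and letting $\epsilon\to0$ shows that
$L^*u\ge\chi_{\{u>0\}}$. Lemma \ref{Nondeg} then gives $\sup u\ge4t$, a contradiction.

By repeating this step we obtain points $y_j$ with $y_0=x$ and $w(y_j)=t_j:=2^jt$, together with paths from $y_j$ to
$y_{j+1}$ which lie in $\{w>t_j/2\}\cap B(y_j,2\sqrt{Pt_j})$. Since $w$ is bounded away from the pole, there is a first
$j$ with $|y_j|<d(0)/2$. We stop there and finish with the segment to $0$. Call the resulting path $\omega$.

If $y$ lies on the $j$th piece, then $\diam\omega[x,y]\le C\sqrt{Pt_j}\le C\sqrt{Pw(y)}$. Also
$\diam\omega\le C\sqrt K$ by Theorem \ref{Outer}. Therefore \eqref{eq:growth} gives
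\[
 (\diam\omega[x,y])^2\le C(P+K)\min\{w(y),1\}\le e^{CK^\gamma}d(y)^2 .
\]
On the final segment $d\ge d(0)/2\ge e^{-CK^\gamma}$, and the same bound holds.
\end{proof}

\begin{corollary}[No Gap]\label{Gap}
We have $|\partial D|=0$, $h=\chi_D$ almost everywhere, and $|D|=1$.
\end{corollary}
\begin{proof}
Let $z\in\partial D$ and $r<d(0)$. Choose $x\in D\cap B_{r/4}(z)$, and a point $y$ on its John path with $|x-y|=r/4$.
Then $B(y,r/(4J))\subset D\cap B_r(z)$. So $\partial D$ has no points of density, and $|\partial D|=0$. Outside
$\overline D$ we have $h=L^*w=0$. Finally, take $\phi=1$ near $\overline D$ in \eqref{eq:weak}.
\end{proof}

\section{The Sharp Mean Value Theorem}

\begin{theorem}[Mean Value Theorem]\label{MVT}
Let $n\ge2$ and let $A$ satisfy \eqref{eq:ell}. For each $x_0$ there is an increasing family of open sets $D_R(x_0)$,
$R>0$, with $|D_R(x_0)|=R^n$ and the following properties, in which $C$ depends only on $n$.
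\begin{enumerate}
\item $B\big(x_0,e^{-CK^\gamma}R\big)\subset D_R(x_0)\subset B\big(x_0,CK^{\frac{n-1}{2n}}R\big)$.
\item $D_R(x_0)$ is an $e^{CK^\gamma}$-John domain with center $x_0$.
\item If $R<S$ and $u$ is an integrable subsolution of $Lu=0$ on $D_S(x_0)$, then \eqref{eq:mv} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Everything except the last statement has been proved, after scaling. For the last one we use Caffarelli's test function,
localized as in \cite{AB}. Constants in this proof may depend on $K$, $R$, and $S$.

The function $\phi:=w_S-w_R$ is nonnegative, belongs to $W^{1,2}(\R^n)$, and satisfies
\[
 L^*\phi=S^{-n}\chi_{D_S}-R^{-n}\chi_{D_R}.
\]
Let $d$ be the distance to the complement of $D_S$. By Theorem \ref{Growth}, $\phi\le w_S\le Cd^2$ where $d$ is small.
Suppose first that $u\ge0$, and let $\eta:=\min\{1,(d/\epsilon-1)_+\}$. We test the inequality for $u$ with $\eta\phi$
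and the equation for $\phi$ with $\eta u$. Subtracting gives
\begin{equation}\label{eq:loc}
 \int\eta u\,L^*\phi\ge-\frac C\epsilon\int_{\{\epsilon\le d\le2\epsilon\}}\big(\phi|\nabla u|+u|\nabla\phi|\big).
\end{equation}
Cover this strip by balls $B^i$ of radius $\epsilon/8$, centered in it, such that the balls $4B^i$ have bounded overlap.
Caccioppoli's inequality and the local maximum principle give
\[
 \int_{B^i}|\nabla\phi|\le C\epsilon^{n+1},\qquad
 \epsilon^n\sup_{B^i}u+\epsilon\int_{B^i}|\nabla u|\le C\int_{4B^i}u .
\]
So the right side of \eqref{eq:loc} is at least $-C\int_{\{0<d\le3\epsilon\}}u$, which tends to zero. This proves the
second inequality in \eqref{eq:mv} for $u\ge0$. In general we apply it to $(u+k)_+$, subtract $k$, and let $k\to\infty$.

For the first inequality we may assume that $u(0)>-\infty$. Let $M(r):=\operatorname{ess\,sup}_{B_r}u$. The weak Harnack
inequality \cite[Theorem 8.18]{GT} gives
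\[
 r^{-n}\int_{B_r}(M(4r)-u)\le C(M(4r)-M(r))\to0\qquad\text{as }r\to0 .
\]
Since $D_R\subset B_{CR}$ and $|D_R|=R^n$, the averages over $D_R$ converge to $u(0)$ as $R\to0$.
\end{proof}

The first assertion of the next corollary is due to Armstrong and Blank \cite{AB} when $A$ is symmetric.

\begin{corollary}[All Mean Value Sets]\label{All}
If $D$ is a mean value set for $L$ at $x_0$ and $|D|=R^n$, then $D_R(x_0)\subset D\subset\overline{D_R(x_0)}$.
Consequently $D$ is an $e^{CK^\gamma}$-John domain with center $x_0$.
\end{corollary}
\begin{proof}
In a large ball $B$ let
\[
 W(y):=G_B(y,0)-R^{-n}\int_DG_B(y,x)\,dx .
\]
The mean value inequality for the subsolutions $-\min\{G_B(y,\cdot),t\}$ shows that $W\ge0$. If $y\notin D$, then
$G_B(y,\cdot)$ is an integrable solution in $D$, and so $W(y)=0$. Hence $(W,\chi_D)$ is an admissible pair. By Theorem
\ref{Exist} and Corollary \ref{Gap}, $W=w_R$ and $\chi_D=\chi_{D_R}$ almost everywhere. As $D$ is open, both inclusions
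follow.

Now let $d$ be the distance to the complement of $D$, and let $J$ be the John constant of $D_R$. Given $x\in D$, choose
$x'\in D_R$ with $|x-x'|\le d(x)/2$. Follow the segment from $x$ to $x'$, and then the John path of $x'$ in $D_R$. On the
segment, $|x-y|\le d(y)$. On the rest, $|x-x'|\le d(x')\le(1+J)d(y)$. So $D$ is a $(2J+1)$-John domain.
\end{proof}

\section{Optimality of the Constants}

The examples in this section are symmetric. They apply to any choice of averaging sets, even if the mean value inequality
is required only for subsolutions defined well beyond the set.

\begin{theorem}[The Outer Radius Is Sharp]\label{SharpOut}
Let $A=\operatorname{diag}(K,1,\dots,1)$. Suppose that $E\subset B_r$ has positive measure and that
$u(0)\le|E|^{-1}\int_Eu$ for all subsolutions on $\R^n$. Then $r\ge cK^{\frac{n-1}{2n}}|E|^{1/n}$.
\end{theorem}
\begin{proof}
For $j\ge2$ the polynomial $Kx_j^2-x_1^2$ is a solution, so the average of $x_j^2$ over $E$ is at most $r^2/K$. By
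Chebyshev's inequality, half of $E$ lies in $\{|x_1|\le r,\ x_2^2+\dots+x_n^2\le2nr^2/K\}$. Thus
$|E|\le Cr^nK^{-(n-1)/2}$.
\end{proof}

\begin{theorem}[The Inner Radius Is Sharp]\label{SharpIn}
There is an $\epsilon=\epsilon(n)>0$ such that for every $K\ge K_0(n)$ there is a symmetric $A$ with $I\le A\le KI$ and
the following property. If $r:=\exp(-\epsilon K^\gamma)$, then no measurable set $E$ with $B_r\subset E\subset B_1$
satisfies $u(0)\le|E|^{-1}\int_Eu$ for all subsolutions on $B_2$.
\end{theorem}
\begin{proof}
Suppose that $E$ is such a set. Let $B':=B_{r/8}(-\frac r2e_1)$, let $\Omega\supset B_2$ be a bounded open set, and let
$\phi\in W^{1,2}_0(\Omega)$ solve $L\phi=-\chi_{B'}$. Then $\phi\ge0$, and
\[
 \int_{B'}\phi=\max_{v\in W^{1,2}_0(\Omega)}\Big(2\int_{B'}v-\int A\nabla v\cdot\nabla v\Big)\ge\frac{cr^{n+2}}K ,
\]
as one sees by taking for $v$ a multiple of a bump function in $B'$. Since $-\phi$ is a subsolution,
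\begin{equation}\label{eq:low}
 \phi(0)\ge\frac1{|E|}\int_E\phi\ge\frac{cr^{n+2}}K .
\end{equation}
We choose $A$ and $\Omega$ so that this fails.

\emph{The case $n\ge3$.} Let $k:=(n-2)\sqrt{K/4-1}$ and
\[
 \Gamma(x):=|x|^{2-n}e^{kx_1/|x|},\qquad p:=\nabla\Gamma,\qquad q:=-\frac K4(n-2)\,\Gamma\,\frac x{|x|^2}.
\]
Then
\[
 |p|^2\le\big((n-2)^2+k^2\big)\frac{\Gamma^2}{|x|^2}=p\cdot q,\qquad|q|^2=\frac K4\,p\cdot q .
\]
Lemma \ref{Sym}, with $K/4$ in place of $K$, gives a symmetric $A=2\tilde A$ with $I\le A\le KI$ and $A\nabla\Gamma=2q$.
Let $m:=2^{2-n}e^{-k}$ and $\Omega:=\{\Gamma>m\}\cup\{0\}$. We test the equation for $\phi$ with $\min\{\Gamma,t\}-m$ and
integrate along rays. This gives
\[
 \int_{B'}\Gamma\ge\int_{\{m<\Gamma<t\}}2q\cdot\nabla\phi
 =\frac K2(n-2)\int_{\partial B_1}e^{k\theta_1}\phi\big(r_t(\theta)\theta\big)\,d\theta ,
\]
where $r_t(\theta)\theta$ is the point of the ray at which $\Gamma=t$. Let $t\to\infty$. We have
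$\int_{\partial B_1}e^{k\theta_1}\ge ce^{k/2}$, while $\Gamma\le|x|^{2-n}$ on $B'$. Hence
$\phi(0)\le Ce^{-k/2}\le Ce^{-\sqrt K/8}$. This contradicts \eqref{eq:low} if $\epsilon=1/(10(n+2))$ and $K$ is large.

\emph{The case $n=2$.} Take $\epsilon=1/4$. We use the elliptic coordinates
\[
 x_1+ix_2=\frac r4\big(\cosh(s+i\theta)-1\big),
\]
whose foci are $0$ and the center of $B'$. (These are the coordinates in which the extremal quasiconformal maps of the
Gr\"otzsch ring are linear stretchings.) Let $A$ have the eigenvalue $K$ in the direction of $\nabla s$ and the
eigenvalue $1$ in the direction of $\nabla\theta$. Define $T$ by $\frac r4\sinh T=3$, and let $\Omega$ be the ellipse
$\{|s|<T\}$. Then $B_2\subset\Omega\subset B_4$, and $T\le\log(25/r)\le K^{1/4}/2$ for large $K$. By (A), $\phi\le C$.

The rectangle $\{|s|<T,\ |\theta|<\pi/2\}$ covers $\Omega^+:=\Omega\cap\{x_1>-r/4\}$ twice, with $(s,\theta)$ and
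$(-s,-\theta)$ identified. The function
\[
 \psi:=\cos\Big(\frac{\pi s}{3T}\Big)\cosh\Big(\frac{\pi\sqrt K\,\theta}{3T}\Big)
\]
is even, and so it defines a positive Lipschitz function on $\Omega^+$ with $\psi(0)=1$. For
$\eta\in C_c^\infty(\Omega^+)$, conformal invariance gives
\[
 \int_{\Omega^+}A\nabla\psi\cdot\nabla\eta=\frac12\iint(K\psi_s\eta_s+\psi_\theta\eta_\theta)\,ds\,d\theta=0 .
\]
Thus $L\psi=0$ in $\Omega^+$, and $L\phi=0$ there because $B'$ misses $\Omega^+$. On $\partial\Omega$ we have $\phi=0$,
and on $\{x_1=-r/4\}$ we have $\psi\ge\frac12\cosh(\pi^2\sqrt K/(6T))$. By the maximum principle,
\[
 \phi(0)\le C\exp\Big(-\frac{\pi^2\sqrt K}{6T}\Big)\le Ce^{-2K^{1/4}} .
\]
But \eqref{eq:low} says that $\phi(0)\ge cK^{-1}e^{-K^{1/4}}$, which is a contradiction for large $K$.
\end{proof}

\begin{corollary}[The John Constant Is Sharp]\label{SharpJohn}
For every large $K$ there are a symmetric $A$ with $I\le A\le KI$ and an $R>0$ such that $D_R(0)$ does not contain
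$B(0,e^{-cK^\gamma}R)$ and is not an $e^{cK^\gamma}$-John domain with center $0$.
\end{corollary}
\begin{proof}
Take the operator of Theorem \ref{SharpIn} and $R=cK^{-(n-1)/(2n)}$, so that $D_R\subset B_1$. Then
$d(0)<e^{-\epsilon K^\gamma}\le e^{-\epsilon K^\gamma/2}R$ for large $K$. If $D_R$ is a $J$-John domain, then it lies in
$\overline B_{Jd(0)}$, and so $R\le CJd(0)$.
\end{proof}

\section{Every John Domain Is a Mean Value Set}

In this section $D$ is a given $J$-John domain with center $0$, and constants depend on $n$ and $J$. We scale so that
$d(0)=2$. Then $D\subset\overline B_{2J}$, and
\[
 \rho:=\min\{d,1\}
\]
satisfies $\rho\le d\le2J\rho$ in $D$ and $\rho=1$ in $B_1$. Set
\[
 b:=n+4,\qquad N:=n+b,\qquad q:=\frac{2N}{N-2},\qquad d\mu:=\rho^b\,dx\ \text{ on }D ,
\]
and note that $N/q=n+1$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\bar u$ for the average of $u$ over
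$B_1$. Let $\cH$ be the space of $u\in W^{1,2}_{\rm loc}(D)$ with $\|\nabla u\|_2<\infty$. The first lemma is known
\cite{HK,KM}, and we include the usual chain argument.

\begin{lemma}[Weighted Sobolev Inequality]\label{Sob}
For $u\in\cH$ we have $\|u-\bar u\|_q\le C\|\nabla u\|_2$.
\end{lemma}
\begin{proof}
Take a Whitney decomposition of $D$ into cubes $Q$ of side $\ell_Q$, with $0\in Q_0$. For $v\in W^{1,1}_{\rm loc}(D)$ let
$v_Q$ be the average over $Q$, and let $I_Q:=\int_{\frac98Q}|\nabla v|\,dx$. The cubes met by the John path of the center
of $Q$ contain a chain of distinct, consecutively touching cubes from $Q$ to $Q_0$. By the John condition, every cube
$Q'$ of this chain satisfies $Q\subset CQ'$. Poincar\'e's inequality along the chains gives
\[
 |v-v_{Q_0}|\le\sum_Q|v-v_Q|\chi_Q+C\sum_Q\ell_Q^{1-n}I_Q\,\chi_{CQ}\qquad\text{a.e.\ in }D .
\]
Let $N':=N/(N-1)$. We have $\mu(D\cap CQ)\le C\ell_Q^N$ and $N'<n/(n-1)$, so the $L^{N'}(\mu)$ norm of each term is at
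most $C\ell_Q^bI_Q$. Summing, we get $\|v-v_{Q_0}\|_{N'}\le C\|\nabla v\|_1$, and hence
\[
 \|v\|_{N'}\le C\|\nabla v\|_1+C\int_{B_1}|v| .
\]
For bounded $u$ take $v=|u|^{1+q/2}$, noting that $(1+q/2)N'=q$. The Cauchy--Schwarz inequality gives
$\|u\|_q\le C\|\nabla u\|_2+C\|u\|_{L^2(B_1)}$. By truncation this holds for all $u\in\cH$. We apply it to $u-\bar u$ and
use Poincar\'e's inequality in $B_1$.
\end{proof}

\begin{lemma}[Boundedness up to the Boundary]\label{Moser}
Let $y\in D$ and $d(y)/(8J)\le r\le2J$. Suppose that $u\in\cH$ and that
$|\int\nabla u\cdot\nabla v\,d\mu|\le F\|v\|_1$ for all $v\in\cH$ which vanish outside $B_r(y)$. Then
\[
 \operatorname*{ess\,sup}_{D\cap B_{r/2}(y)}|u|\le C\big(r^{-(n+1)}\|u\|_q+r^2F\big).
\]
\end{lemma}
\begin{proof}
The function $\tilde u:=|u|+r^2F$ satisfies $\int\nabla\tilde u\cdot\nabla v\,d\mu\le r^{-2}\int\tilde uv\,d\mu$ for
nonnegative $v$ as above. Let $\eta\in C_c^\infty(B_r(y))$ and $p\ge2$. Testing with truncations of
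$\eta^2\tilde u^{p-1}$ and using Lemma \ref{Sob}, we get
\[
 \|\eta\tilde u^{p/2}\|_q^2\le Cp^2\int\big(|\nabla\eta|^2+r^{-2}\eta^2\big)\tilde u^p\,d\mu .
\]
Moser's iteration with $p_j=q(q/2)^j$, for which $\sum_j2/p_j=N/q$, bounds $\tilde u$ on $D\cap B_{r/2}(y)$ by
$Cr^{-N/q}\|\tilde u\chi_{B_r(y)}\|_q$. Finally $\mu(D\cap B_r(y))\le Cr^N$, because $d(y)\le8Jr$.
\end{proof}

By Lemma \ref{Sob}, $\{u\in\cH:\bar u=0\}$ is a Hilbert space with norm $\|\nabla u\|_2$. For a bounded $f$ with compact
support in $D$, it therefore contains a unique $\cT f$ such that
\begin{equation}\label{eq:T}
 \int\nabla\cT f\cdot\nabla v\,d\mu=\int f\,(v-\bar v)\,dx\qquad\text{for all }v\in\cH .
\end{equation}
This function is continuous in $D$, and $\int g\,\cT f\,dx=\int f\,\cT g\,dx$.

\begin{lemma}[The Rate of Blowup]\label{Rate}
There is a $U_0\in W^{1,2}_{\rm loc}(D)$ such that $U_0\ge1$,
\[
 -\dv(\rho^b\nabla U_0)=1-\frac{|D|}{|B_1|}\chi_{B_1},\qquad\text{and}\qquad
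 c\rho^{2-b}\le U_0\le C\rho^{2-b}\qquad\text{in }D .
\]
\end{lemma}
\begin{proof}
We first show by duality that
\begin{equation}\label{eq:Tf}
 |f|\le1\quad\text{implies}\quad|\cT f|\le C\rho^{2-b},
\end{equation}
with $C$ independent of the support of $f$. Fix $x\in D$, and let $s:=\rho(x)$ and $B':=B_{s/4}(x)$. Let
$|\psi|\le\chi_{B'}/|B'|$ and $g:=\cT\psi$. Then
\[
 \|\nabla g\|_2^2=\int\psi g\,dx\le Cs^{-N}\int_{B'}|g|\,d\mu\le Cs^{-(n+1)}\|g\|_q ,
\]
and so $\|g\|_q\le Cs^{-(n+1)}$ by Lemma \ref{Sob}. Given $y\in D$, we apply Lemma \ref{Moser} to $g$ with
$r:=(s+|x-y|)/4$. If $B_r(y)$ misses $B'$, we may take $F=C$. If it meets $B'$, then $r\le s$ and we may take
$F=Cs^{-N}$. In both cases $r^2F\le C(rs)^{-(n+1)}$, since $N-2=2(n+1)$. Therefore
\[
 |g(y)|\le\frac C{s^{n+1}(s+|x-y|)^{n+1}},\qquad\int_D|g|\,dy\le Cs^{-n-2}=Cs^{2-b}.
\]
It follows that $|\int\psi\,\cT f|=|\int fg|\le Cs^{2-b}$. As $\psi$ is arbitrary, the average of $|\cT f|$ over $B'$ is
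at most $Cs^{2-b}$. In $B'$ the weight $(\rho/s)^b$ is bounded above and below, and
$|\dv((\rho/s)^b\nabla\cT f)|\le Cs^{-b}$. The local maximum principle now gives \eqref{eq:Tf} at $x$.

Let $f_j:=\chi_{\{d>1/j\}}$ and $u_j:=\cT f_j$. By \eqref{eq:Tf}, $|u_j|\le C_0$ in $B_1$. The function
$v:=(-C_0-u_j)_+$ vanishes on $B_1$, so \eqref{eq:T} gives $-\|\nabla v\|_2^2=\int f_jv\ge0$. Hence $u_j\ge-C_0$ in $D$.
By interior estimates a subsequence converges locally uniformly and weakly in $W^{1,2}_{\rm loc}(D)$. The function
$U_0:=\lim u_j+C_0+1$ is at least $1$, solves the equation, and satisfies the upper bound.

The lower bound is clear where $\rho\ge1/2$. If $s:=\rho(x)<1/2$, then $B_{s/2}(x)$ misses $B_1$. Since $\rho$ is
$1$-Lipschitz and comparable to $s$ in this ball, the paraboloid $\tau(y):=cs^{-b}(s^2/4-|y-x|^2)$ satisfies
$-\dv(\rho^b\nabla\tau)\le1$ there when $c$ is small. By comparison, $U_0(x)\ge\tau(x)=cs^{2-b}/4$.
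\end{proof}

\begin{theorem}[Characterization of Mean Value Sets]\label{Char}
Let $n\ge2$, let $D\subset\R^n$ be bounded and open, and let $x_0\in D$. The following are equivalent.
\begin{enumerate}
\item $D$ is a mean value set at $x_0$ for some operator satisfying \eqref{eq:ell}.
\item $D$ is a John domain.
\item There is a measurable function $a$ on $\R^n$, bounded above and below by positive constants, such that
 $D=D_R(x_0)$ for $L=\dv(a\nabla\,\cdot\,)$ and $R=|D|^{1/n}$.
\end{enumerate}
If $D$ is a $J$-John domain with center $x_0$, the bounds on $a$ depend only on $n$ and $J$.
\end{theorem}
\begin{proof}
The third statement implies the first by Theorem \ref{MVT}, and the first implies the second by Corollary \ref{All}.
Assume the second, with the normalization of this section.

Let $Z\ge0$ be the radial function which vanishes outside $B_1$ and satisfies $\Delta Z=\chi_{B_1}/|B_1|-\delta_0$. Since
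$\rho=1$ in $B_1$, the function $U:=U_0-|D|Z$ satisfies
\[
 -\dv(\rho^b\nabla U)=1-|D|\delta_0\qquad\text{in }D .
\]
It equals $U_0$ outside $B_1$, it is bounded above in $B_1$, and it tends to $-\infty$ at $0$. Let $\beta:=2/(b-2)$, and
define a positive $C^1$ function by
\[
 \Psi(t):=t^{-\beta}\quad(t\ge1),\qquad\Psi(t):=1+\beta(1-t)\quad(t\le1).
\]
In $D$ we set
\[
 w:=\frac{\Psi(U)}{\beta|D|},\qquad a:=\rho^b\max\{U,1\}^{1+\beta},
\]
and outside $D$ we set $w:=0$ and $a:=1$. Because $(b-2)(1+\beta)=b$, Lemma \ref{Rate} gives $c\le a\le C$. Moreover
$\{w>0\}=D$, and $a\nabla w=-|D|^{-1}\rho^b\nabla U$ in $D$. Hence
\begin{equation}\label{eq:w}
 \dv(a\nabla w)=|D|^{-1}\chi_D-\delta_0
\end{equation}
holds in $D$.

We check that \eqref{eq:w} holds across $\partial D$. Where $\rho<1/2$, Lemma \ref{Rate} gives $w\le C\rho^2$, and the
interior gradient estimate for equations with Lipschitz coefficients gives $|\nabla U|\le C\rho^{1-b}$, so that
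$|\nabla w|\le C\rho$. Thus $w$ is Lipschitz away from $0$, and $\nabla w=0$ almost everywhere outside $D$. Given
$\phi\in C_c^\infty(\R^n)$, we test \eqref{eq:w} in $D$ with $\eta\phi$, where $\eta:=\min\{1,(d/\epsilon-1)_+\}$. The
term containing $\nabla\eta$ is at most $C\sup|\phi|\cdot|\{0<d\le2\epsilon\}|$, which tends to zero. So \eqref{eq:w}
holds in $\R^n$.

Finally, let $G$ be the Green's function of a large ball for this operator. Near $0$ we have $a=1$, so $G-w$ is smooth
there by Weyl's lemma. Thus $(w,\chi_D)$ is an admissible pair with $R^n=|D|$. By Theorem \ref{Exist}, $w=w_R$, and so
$D=D_R(0)$.
\end{proof}

Blank and Hao observed in \cite[Section 3]{BH} that the free boundary is porous, and so has dimension less than $n$. No
better bound holds for the whole class of uniformly elliptic operators.

\begin{corollary}[Fractal Free Boundaries and Arbitrary Topology]
Every bounded Lipschitz domain is a mean value set, at any prescribed point of it, for some operator with a scalar
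coefficient. For every $s\in(n-1,n)$ there is such an operator for which a set $D_R(x_0)$ has infinite perimeter and the
free boundary $\partial D_R(x_0)$ has Hausdorff dimension $s$.
\end{corollary}
\begin{proof}
Bounded Lipschitz domains are John domains. So is $D'\times(0,1)^{n-2}$, where $D'\subset\R^2$ is bounded by a snowflake
curve of von Koch type with dimension $s-n+2$. Both sides of this curve have positive lower density at each of its
points. The measure theoretic boundary of the product therefore has dimension $s>n-1$, and its perimeter is infinite.
\end{proof}

\end{document}
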